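\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\DD}{\mathbb D_\zeta}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stability threshold for Nernst-Planck-Navier-Stokes systems]{The stability threshold of Nernst-Planck-Navier-Stokes systems at small Debye length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Nernst-Planck-Navier-Stokes system in a bounded three dimensional domain, with any number of ionic species, near a Boltzmann state whose boundary layer need not be weak. Let $\eps$ be the square of the Debye length. For blocking boundary conditions we prove global existence and exponential convergence to equilibrium, with constants independent of $\eps$, if the velocity is small in $H^1$ and the electrochemical potentials are perturbed in $C^\alpha$ by a small multiple of $\eps^\beta$, where $\beta\ge0$ and $\alpha+4\beta>\frac12$. Thus the threshold does not depend on $\eps$ when $\alpha>\frac12$, and it is $\eps^{1/8+}$ in the maximum norm. Both exponents are optimal for generic mixtures of three or more species. The stability theorem also covers uniform selective conditions on whole components of the boundary. For arbitrary selective portions we obtain global existence under a single smallness condition of product type.
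\end{abstract}

\maketitle

\section{Introduction}

The Nernst-Planck-Navier-Stokes (NPNS) system describes $N$ species of ions dissolved in a viscous incompressible fluid. The concentrations $c_i$, the electric potential $\Phi$, the velocity $u$ and the pressure $p$ obey
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot(c_i\na\mu_i),\qquad \mu_i=\log c_i+z_i\Phi,\qquad i=1,\dots,N,\label{np}\\
&-\eps\Delta\Phi=\rho=\textstyle\sum_iz_ic_i,\label{poisson}\\
&\pa_tu+u\cdot\na u+\na p=\nu\Delta u-k_BT_K\,\rho\na\Phi,\qquad\na\cdot u=0\label{ns}
\end{align}
in a bounded connected open set $\Omega\subset\mathbb R^3$ with smooth boundary. The functions $\mu_i$ are the electrochemical potentials. The diffusivities $D_i$, the viscosity $\nu$ and the thermal energy $k_BT_K$ are positive constants, and the valences $z_i\in\mathbb R$ include both signs. The parameter $\eps\in(0,1]$ is proportional to the square of the Debye length, and it is very small in applications.

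Given a smooth function $W$, constants $Z_i>0$ and relatively open sets $S_i\subset\pa\Omega$, we impose
\begin{equation}\label{bc}
u_{|\pa\Omega}=0,\qquad\Phi_{|\pa\Omega}=W,\qquad {c_i}_{|S_i}=Z_i^{-1}e^{-z_iW},\qquad (c_i\pa_n\mu_i)_{|\pa\Omega\setminus S_i}=0.
\end{equation}
These are the \textbf{blocking} boundary conditions if all the $S_i$ are empty, and the \textbf{uniform selective} boundary conditions otherwise. In both cases there are steady solutions with $u=0$ and constant $\mu_i$, the Boltzmann states. They have in general a boundary layer of width $\sqrt\eps$.

The system without fluid is studied in \cite{BHN}. For the coupled system, global regularity in two dimensions is proved in \cite{BFS,CI}, and weak solutions in three dimensions are constructed in \cite{FS}. In \cite{CILfar,Lee}, large data in three dimensions are treated for Stokes flow and either two species or equal diffusivities, with Dirichlet data for the concentrations or Robin data for the potential. For the whole space see \cite{ZL}. For \eqref{np}--\eqref{bc} with arbitrary species, Constantin, Ignatova and Lee \cite{CIL} proved that strong solutions are global and stay near a Boltzmann state $c^*$ if three quantities are small: the initial relative energy $E_K$, $\norm{c(0)-c^*}_2$ and $\norm{\na u_0}_2$. Their explicit conditions require $\norm{c(0)-c^*}_2^2\les\eps^2$ and $E_K\les\eps^3$, and even $E_K\les\eps^{9/2}$ when there is a boundary layer. In the latter case a perturbation of $c^*$ of fixed shape must have amplitude $O(\eps^{9/4})$.

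More is known about decay rates than about the size of the admissible data. Hsieh and Lin \cite{HL} prove the stability of one dimensional layers under a smallness condition that depends on $\eps$. Abdo \cite{Abdo} obtains an asymptotic rate independent of $\eps$ for solutions that are assumed to be global. In \cite{TS} such a rate is derived assuming global existence and uniform bounds on the concentrations. Weak layers in a Couette flow are treated in \cite{PW}, and the limit $\eps\to0$ of Boltzmann states in \cite{CILen}.

In this paper we determine how the size of the admissible perturbations depends on $\eps$. Theorem \ref{main} gives global existence and exponential stability, uniformly in $\eps$, when $u_0$ is small in $H^1$ and
\[
\norm{\mu(0)-\mu^*}_{C^\alpha}\le\delta\eps^\beta,\qquad \beta\ge0,\qquad\alpha+4\beta>\tfrac12 ,
\]
with $\delta$ small and independent of $\eps$. For perturbations of fixed shape the amplitude $\eps^{9/4}$ is thus replaced by a constant. Theorem \ref{sharp} shows that the line $\alpha+4\beta=\frac12$ cannot be crossed, and that the point $(\alpha,\beta)=(\frac12,0)$ is unstable as well. Theorem \ref{main} requires each $S_i$ to be a union of components of $\pa\Omega$. For arbitrary $S_i$, Theorem \ref{product} replaces the three conditions of \cite{CIL} by one weaker condition.

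The exponents have the following origin. In a mixture of three species, oscillations of amplitude $A$ and wavelength $r$ act like a stack of liquid junctions. They produce a voltage $A^2/r$ during a time $r^2$. The boundary layer is a capacitor with charging time $\sqrt\eps$ \cite{BTA}, so it changes by order one if $r=\eps^{1/4}$ and $A=r^{1/2}=\eps^{1/8}$. Long range electrical effects of concentration gradients in mixtures are known in the physics literature \cite{Warren}, and the exponent $\frac12$ is that of Young's integral \cite{Young}. The proof of stability rests on a resolvent estimate, uniform in $\eps$, in a Morrey space adapted to functions concentrated near a surface.

\section{Preliminaries}

We fix $R$ and assume $\norm W_{C^3}+\max_i|\log Z_i|\le R$. Within this bound $W$ and $Z_i$ may vary with $\eps$. Constants, including those implicit in $\les$ and $\asymp$, may depend on $\Omega,S_i,z_i,D_i,\nu,k_BT_K,R,\alpha,\beta$, \emph{but never on} $\eps$. The letter $\kappa$ denotes small positive constants. Vectors with $N$ components are multiplied and divided componentwise, and $z\cdot c=\sum_iz_ic_i$. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and
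\[
\lambda=\eps^{1/2},\qquad\ell=\eps^{1/4},\qquad d(x)=\operatorname{dist}(x,\pa\Omega).
\]

\subsection{Boltzmann States}
The Boltzmann state is $c_i^*=Z_i^{-1}e^{-z_i\Phi^*}$, where $\Phi^*$ is the unique solution of $-\eps\Delta\Phi^*=z\cdot c^*$, $\Phi^*_{|\pa\Omega}=W$ (see \cite{CI}). Its electrochemical potentials are $\mu_i^*=-\log Z_i$. The deviations from it are denoted
\[
f=c-c^*,\qquad\psi=\Phi-\Phi^*,\qquad m=\mu-\mu^*=\log(c/c^*)+z\psi .
\]
The decreasing function $s\mapsto\sum_iz_iZ_i^{-1}e^{-z_is}$ has exactly one zero $\bar\Phi$. We put $\bar c_i=Z_i^{-1}e^{-z_i\bar\Phi}$.

We shall use the following barrier estimate. If $V\asymp1$, $|y|\les1$ and $h\ge0$ is a constant, then
\begin{equation}\label{barrier}
|-\eps\Delta y+Vy|\le h\Big(1+\frac{|x-x_0|^2}\eps\Big)\ \text{ in }\Omega\quad\Longrightarrow\quad|y(x_0)|\les h+e^{-\kappa d(x_0)/\lambda}.
\end{equation}
It follows by comparison, in the ball $B(x_0,d(x_0))$, with
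\[
Ch\big(C+|x-x_0|^2/\eps\big)+Ce^{-\kappa d(x_0)/\lambda}\textstyle\sum_{j=1}^3\cosh\big(2\kappa(x-x_0)_j/\lambda\big).
\]

\begin{lemma}\label{layer}
We have $c_i^*\asymp1$ and $|c^*-\bar c|+\lambda|\na\Phi^*|\les e^{-\kappa d/\lambda}$. If $Y$ is a smooth vector field on $\overline\Omega$ tangent to $\pa\Omega$, then $|Y\cdot\na c^*|\le C_Y$.
\end{lemma}

\begin{proof}
The maximum principle bounds $y=\Phi^*-\bar\Phi$ by its boundary values. Hence $-\eps\Delta y+Vy=0$ with $V\asymp1$. By \eqref{barrier} and Schauder estimates on balls of radius $\lambda$, we get $|y|+\lambda|\na y|+\eps|\na^2y|\les e^{-\kappa d/\lambda}$. Finally,
\[
(-\eps\Delta+z^2\cdot c^*)(Y\cdot\na\Phi^*)=\eps[Y\cdot\na,\Delta]\Phi^*=O(1),
\]
and $Y\cdot\na\Phi^*=Y\cdot\na W$ on $\pa\Omega$. The maximum principle gives the last claim.
\end{proof}

The next lemma shows that the electrochemical potentials control the concentrations, also inside the layer. The two vectors $c,c'$ are positive and continuous on $\overline\Omega$, and their potentials solve \eqref{poisson} with boundary value $W$.

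\begin{lemma}\label{static}
\emph{(i)} We have $\norm\psi_\infty\les\norm m_\infty$. In particular $c_i\asymp1$ if $\norm m_\infty\le1$.

\emph{(ii)} Let $c_i,c_i'\asymp1$, $v=\mu-\mu'$ and $\chi=\Phi-\Phi'$. Then $\norm{c-c'}_\infty+\lambda\norm{\na\chi}_\infty\les\norm v_\infty$.

\emph{(iii)} Suppose in addition that, for each $i$, either $v_i$ has a zero in $\overline\Omega$ or $\int_\Omega(c_i-c_i')=0$. Then $\norm v_\infty\les\osc v:=\max_i\osc_\Omega v_i$.
\end{lemma}

\begin{proof}
(i) On the set where $\psi>\norm m_\infty/\min_{z_i\ne0}|z_i|$, each $z_if_i$ is nonpositive, so $\psi$ is subharmonic. This set is therefore empty. The lower bound is symmetric.

(ii) We have $c-c'=a(v-z\chi)$, where $a_i\asymp1$ is the logarithmic mean of $c_i$ and $c_i'$. Thus
\begin{equation}\label{screen}
-\eps\Delta\chi+V\chi=za\cdot v,\qquad V=z^2\cdot a\asymp1,\qquad\chi_{|\pa\Omega}=0 .
\end{equation}
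The maximum principle gives $\norm\chi_\infty\les\norm v_\infty$. We conclude with the rescaled gradient estimate
\begin{equation}\label{grad}
\lambda\norm{\na\chi}_\infty\les\norm\chi_\infty+\norm{\eps\Delta\chi}_\infty .
\end{equation}

(iii) Write $v=k+v^\circ$, where $k$ is constant, $\norm{v^\circ}_\infty\les\osc v$, and $k_i=0$ whenever $v_i$ has a zero. Then
\[
\norm{v-z\chi}_2^2+\eps\norm{\na\chi}_2^2\asymp\int_\Omega(c-c')\cdot v=\int_\Omega(c-c')\cdot v^\circ\les\norm{v-z\chi}_2\osc v .
\]
Projecting $v-z\chi$ orthogonally to $z$, we find $k=sz+k^\perp$ with $|k^\perp|\les\osc v$. It remains to bound $s$. This is immediate if $k_i=0$ for some $i$ with $z_i\ne0$. Otherwise $\int_\Omega z\cdot(c-c')=0$, that is, $\int_{\pa\Omega}\pa_n\chi=0$. Let $y>0$ solve $-\eps\Delta y+Vy=0$, $y_{|\pa\Omega}=1$. Multiplying \eqref{screen} by $y$ we obtain
\[
0=\int_\Omega y\,za\cdot v=s\int_\Omega Vy+\int_\Omega y\,za\cdot(k^\perp+v^\circ),
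\]
and so $|s|\les\osc v$.
\end{proof}

\subsection{Local Existence}
Because $\na c^*=-zc^*\na\Phi^*$, equation \eqref{np} can be written as
\begin{equation}\label{feq}
\pa_tf=\na\cdot(D\na f+G),\qquad G=(Dz\na\Phi-u)f+c^*(Dz\na\psi-u),\qquad {f_i}_{|S_i}=0 .
\end{equation}
Evolution equations in divergence form are always understood weakly, with the $i$-th equation tested against all $H^1$ functions that vanish on $S_i$. This encodes the no-flux condition.

A strong solution has $f\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $u\in C([0,T];H_0^1)\cap L^2(0,T;H^2)$. In this class $u,\na\Phi\in L^\infty_tL^6_x$ and $f,\na u\in L^4_tL^3_x$. Hence $G$, $u\cdot\na u$ and $\rho\na\Phi$ belong to $L^4_tL^2_x$, with locally Lipschitz dependence on $(f,u)$. The usual contraction argument gives a unique local strong solution for $0\le c(0)\in L^2$ and divergence free $u_0\in H^1_0$. It continues as long as $\norm f_2+\norm{\na u}_2$ stays bounded, and the concentrations remain nonnegative (compare \cite{CI}). Under the condition
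\begin{equation}\tag{S}\label{S}
\text{each $S_i$ is a union, possibly empty, of connected components of $\pa\Omega$,}
\end{equation}
the solution is smooth on $\overline\Omega$ for $t>0$, by parabolic regularity.

At the scale of the Debye length the local theory is uniform in $\eps$. Let
\[
[F]_\lambda=\sup_{x\in\Omega}\lambda^{-3/2}\norm F_{L^2(\Omega\cap B(x,\lambda))}.
\]

\begin{lemma}\label{debye}
Assume \eqref{S}. There is $\theta_0\in(0,\frac18]$ with the following property. If $\norm{f(0)}_\infty\le h\le1$ and $[f]_\lambda+[\lambda\na\psi]_\lambda+\norm{\na u}_2\le h$ on $[0,T]$, then $\norm f_\infty+\lambda\norm{\na\psi}_\infty\les h$ on $[0,T]$, and
\[
|f(x,t)-f(y,s)|\les h\Big(\frac{|x-y|^2+t-s}{\min(\eps,t)}\Big)^{\theta_0},\qquad t/2\le s\le t\le T .
\]
\end{lemma}

\begin{proof}
Use the variables $x/\lambda$ and $t/\eps$. The rescaled domains are uniformly smooth, $-\Delta\psi=z\cdot f$, and the rescaled velocity has $L^6$ norm $\lambda^{1/2}\norm u_6\les h$. Local $H^2$ estimates bound $\na\psi$ by $Ch$ in $L^6$ of unit balls, and $\na\Phi^*$ is bounded by Lemma \ref{layer}. So each equation in \eqref{feq} is a scalar parabolic equation whose drift is $O(1)$ and whose source flux is $O(h)$ in $L^\infty_tL^6_x$ of unit balls. The bounds on $f$ are the local De Giorgi-Nash-Moser estimates for Dirichlet and conormal problems \cite[Ch.~III]{LSU}, \cite[Ch.~VI]{Lieb}. The bound on $\na\psi$ then follows from local elliptic estimates.
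\end{proof}

\subsection{Energy Functional}
Let
\begin{align*}
\mathcal E&=\frac{\norm u_2^2}{2k_BT_K}+\sum_i\int_\Omega\Big(c_i\log\frac{c_i}{c_i^*}-c_i+c_i^*\Big)+\frac\eps2\norm{\na\psi}_2^2,\\
\mathcal D&=\frac{\nu\norm{\na u}_2^2}{k_BT_K}+\sum_iD_i\int_\Omega c_i|\na m_i|^2,
\end{align*}
and $E_K=\mathcal E(0)$. It is proved in \cite{CI} and \cite{CIL} that, under \eqref{bc},
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}=-\mathcal D .
\end{equation}
The mass of a blocked species is conserved. As in \cite{CIL}, the relevant Boltzmann state is the one with
\begin{equation}\tag{M}\label{M}
\int_\Omega c_i(0)=\int_\Omega c_i^*\qquad\text{whenever }S_i=\emptyset .
\end{equation}

\begin{lemma}\label{fluid}
Assume \eqref{M} and $L^{-1}c^*\le c\le Lc^*$ on $[0,T]$. If $E_K+\norm{\na u_0}_2^2\le\delta^2$ with $\delta$ small, then for $0\le s\le t\le T$
\[
\norm{f(t)}_2+\lambda\norm{\na\psi(t)}_2+\norm{\na u(t)}_2\les\delta e^{-\omega t},\qquad\norm{u(t)-u(s)}_2\les\delta e^{-\omega s}(t-s)^{1/2}.
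\]
The rate $\omega>0$, the constants and the smallness of $\delta$ depend on $L$.
\end{lemma}

\begin{proof}
The last two terms of $\mathcal E$ add up to at most $\int_\Omega f\cdot m$. By \eqref{M} and Poincar\'e's inequality, this is $\les\norm f_2\norm{\na m}_2\les(\mathcal E\mathcal D)^{1/2}$. Hence $\mathcal E\les\mathcal D$, and \eqref{energy} gives $e^{2\omega t}\mathcal E(t)+\int_0^te^{2\omega s}\mathcal D\,ds\les\delta^2$ for small $\omega$. Since $\rho\na\Phi=\sum_ic_i\na m_i-\na\sum_ic_i$, testing \eqref{ns} with the Stokes operator applied to $u$ yields
\[
\frac d{dt}\norm{\na u}_2^2+\kappa\big(\norm u_{H^2}^2+\norm{\pa_tu}_2^2\big)\les\norm{\na u}_2^6+\mathcal D .
\]
The first term on the right is absorbed as long as $\norm{\na u}_2$ is small. We decrease $\omega$ if necessary, multiply by $e^{2\omega t}$ and integrate.
\end{proof}

\section{Global Existence and Stability, Uniformly in the Debye Length}

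\subsection{The set-up}
We measure the initial perturbation through $m(0)=\mu(0)-\mu^*$. By Lemma \ref{static}, for small perturbations $\norm{m}_\infty$ is comparable to $\norm{c-c^*}_\infty+\norm{\Phi-\Phi^*}_\infty$. The norm of $C^\alpha=C^\alpha(\overline\Omega)$ includes the maximum norm, and reduces to it when $\alpha=0$.

\begin{theorem}\label{main}
Consider blocking boundary conditions or, more generally, assume \eqref{S}. Let $0\le\alpha<1$, $\beta\ge0$ and $\alpha+4\beta>\frac12$. There are $\delta_0,\omega,C>0$, independent of $\eps\in(0,1]$, such that the following holds. Let $u_0\in H^1_0$ be divergence free, and let $c(0)$ be positive and continuous on $\overline\Omega$, with \eqref{M} and with $c_i(0)=c_i^*$ on $S_i$. If
\[
\delta:=\eps^{-\beta}\norm{\mu(0)-\mu^*}_{C^\alpha}+\norm{\na u_0}_2\le\delta_0,
\]
then the strong solution of \eqref{np}--\eqref{bc} exists for all time, and
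\begin{equation}\label{decay}
\norm{c(t)-c^*}_\infty+\sqrt\eps\,\norm{\na(\Phi(t)-\Phi^*)}_\infty+\norm{\na u(t)}_2\le C\delta e^{-\omega t},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
The data need not be electroneutral or satisfy the no-flux condition, and the initial current need not be divergence free. A simple example with $\beta=0$ is $c(0)=c^*+Q$, where $Q\in C^1_c(\Omega)$ is any fixed small function with $z\cdot Q=0$ and $\int_\Omega Q=0$.
\end{remark}

Until Section \ref{azero} we assume $\alpha>0$. We fix
\begin{equation}\label{param}
\sigma=\alpha+4\beta-\tfrac12>0,\qquad\theta=\frac{\sigma\theta_0}{8+\sigma}<\min\Big(\theta_0,\frac\sigma8\Big),
\end{equation}
and work in the Morrey space $X$ with norm
\[
\norm F_X^2=\sup_{x\in\Omega,\ 0<r\le1}r^{-2+4\theta}\int_{\Omega\cap B(x,r)}|F|^2 .
\]
H\"older's inequality and the definition give
\begin{equation}\label{X1}
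\norm F_2\les\norm F_X\les\norm F_2^{2\theta}\norm F_6^{1-2\theta},\qquad[F]_\lambda\le\lambda^{-\frac12-2\theta}\norm F_X,\qquad\norm{e^{-\kappa d/r}}_X\les r^{1/2}.
\end{equation}
Since $2-4\theta>1$, Morrey's Dirichlet growth theorem \cite[Ch.~III]{Gia} gives
\begin{equation}\label{X2}
\osc v\les\norm{\na v}_X .
\end{equation}
In time we use weighted H\"older norms, as in the theory of maximal regularity \cite{Lun}. For a function on $(0,T]$ with values in a Banach space $B$, let
\[
\norm F_{\vartheta,\varpi;B}=\sup_{0<t\le T}\frac1{\varpi(t)}\Big(\norm{F(t)}_B+\sup_{t/2\le s<t}\Big(\frac t{t-s}\Big)^\vartheta\norm{F(t)-F(s)}_B\Big).
\]
Given $\tau\in(0,1]$, we put
\[
w(t)=1+\sqrt{\tau/t},\qquad\norm F_\cX=\norm F_{\theta,w;X},\qquad\norm g_\cY=\norm g_{\theta+\frac12,\sqrt t\,w;X}.
\]
For the weights that we use, $\norm F_{\vartheta,\varpi;B}\les\sup_t\varpi^{-1}(\norm F_B+\norm{t\pa_tF}_B)$.

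\subsection{Proof of Theorem \ref{main}}
We first estimate the linearized system in $\cX$ and $\cY$. Then we construct an approximate solution that carries the rough part of the data, and compare the true solution with it.

\subsubsection{A resolvent estimate}
Let $\mathbb V$ be the space of pairs $U=(v,\chi)\in H^1(\Omega;\mathbb C^N)\times H^1_0(\Omega;\mathbb C)$ with ${v_i}_{|S_i}=0$. For $\zeta$ in the sector $\Sigma=\{\zeta\ne0:|\arg\zeta|\le3\pi/4\}$, put
\[
\DD U=\big(\na v,\ \zeta^{1/2}(v-z\chi),\ \zeta^{1/2}\lambda\na\chi\big),\qquad\mathbb A=\operatorname{diag}(Dc^*,c^*,1).
\]
The dot product below is bilinear.

\begin{lemma}\label{resolvent}
For $\zeta\in\Sigma$ and $H\in L^2$ there is a unique $U\in\mathbb V$ such that
\begin{equation}\label{res}
\int_\Omega\mathbb A\,\DD U\cdot\DD U'=\int_\Omega H\cdot\DD U'\qquad\text{for all }U'\in\mathbb V .
\end{equation}
The operator $\mathcal P(\zeta):H\mapsto\DD U$ on $L^2$ is holomorphic in $\zeta$. It is bounded on $L^2$ and on $X$, uniformly in $\zeta$ and $\eps$.
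\end{lemma}

\begin{proof}
Pointwise,
\begin{equation}\label{coercive}
\operatorname{Re}\big(e^{-\frac{\mathrm i}2\arg\zeta}\,\mathbb A\,\DD U\cdot\DD\overline U\big)\ge\kappa|\DD U|^2 .
\end{equation}
The Lax-Milgram lemma gives everything except the bound on $X$. For this bound we differentiate only along the layer, as is done for laminates \cite{CKV}.

Cover $\overline\Omega$ by finitely many charts, in which the boundary, if present, is $\{y_3=0\}$. In such a chart \eqref{res} keeps its form. The new matrix $\mathbb A$ is real, symmetric, block diagonal, bounded and uniformly positive, so \eqref{coercive} persists. By Lemma \ref{layer} it is Lipschitz in $y'=(y_1,y_2)$, uniformly in $\eps$. Fix a point $y_0$, let $Q_r$ be the part inside the domain of the cube with center $y_0$ and side $2r$, and let $\mathbb A_0(y_3)=\mathbb A(y_0',y_3)$.

Suppose that $U_0=(v,\chi)$ solves the homogeneous problem with matrix $\mathbb A_0$ in $Q_\varrho$, including the boundary conditions on $\{y_3=0\}$. For a real cutoff $\eta$,
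\[
\DD(\eta^2\overline U_0)=\eta^2\DD\overline U_0+2\eta\,\big(\bar v\na\eta,\ 0,\ \zeta^{1/2}\lambda\bar\chi\na\eta\big).
\]
Thus \eqref{coercive} gives
\[
\int\eta^2|\DD U_0|^2\les\int|\na\eta|^2\big(|v|^2+|\zeta|\eps|\chi|^2\big).
\]
By \eqref{S}, difference quotients of $U_0$ in $y'$ solve the same problem. For them the right side is controlled by $\norm{\na\eta}_\infty^2\int_{Q_\varrho}|\DD U_0|^2$. Using this twice, we get
\[
\int_{Q_{\varrho/2}}|\na_{y'}^j\DD U_0|^2\les\varrho^{-2j}\int_{Q_\varrho}|\DD U_0|^2,\qquad j=1,2 .
\]
We apply the embedding $H^2\subset L^\infty$ on each two dimensional slice and integrate in $y_3$. The result is
\[
\int_{Q_r}|\DD U_0|^2\les(r/\varrho)^2\int_{Q_\varrho}|\DD U_0|^2,\qquad r\le\varrho .
\]

Now split the solution of \eqref{res} in $Q_\varrho$ as $U_0+U_1$. Here $U_1$ vanishes on the faces of $Q_\varrho$ inside the domain, and solves the problem with matrix $\mathbb A_0$ and datum $H+(\mathbb A_0-\mathbb A)\DD U$. By \eqref{coercive} and $|\mathbb A-\mathbb A_0|\les\varrho$, the function $\phi(r)=\int_{Q_r}|\DD U|^2$ satisfies
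\[
\phi(r)\les\big((r/\varrho)^2+\varrho^2\big)\phi(\varrho)+\varrho^{2-4\theta}\norm H_X^2,\qquad r\le\varrho\le\varrho_0 .
\]
For small fixed $\varrho_0$, Campanato's iteration lemma \cite[Ch.~III, Lemma 2.1]{Gia} turns this into $\phi(r)\les r^{2-4\theta}(\phi(\varrho_0)+\norm H_X^2)$. Finally $\phi(\varrho_0)\les\norm H_2^2\les\norm H_X^2$.
\end{proof}

\subsubsection{The linearized evolution}

\begin{lemma}\label{linear}
Let $(v,\chi)\in C([0,T];\mathbb V)$ and $q,F,g\in C([0,T];L^2)$ satisfy
\begin{equation}\label{lin}
\pa_tq=\na\cdot(Dc^*\na v+F),\qquad q=c^*(v-z\chi+g),\qquad-\eps\Delta\chi=z\cdot q .
\end{equation}
Then, uniformly in $T$ and $\tau$,
\[
\norm{\na v}_\cX+\norm{(q,\lambda\na\chi)}_\cY\les\norm F_\cX+\norm g_\cY+\tau^{-1/2}\norm{(q,\lambda\na\chi)(0)}_X .
\]
\end{lemma}

\begin{proof}
For $t>T$ keep $q,v,\chi,g$ constant and set $F=-Dc^*\na v(T)$. Then \eqref{lin} holds for all $t>0$, and we may take Laplace transforms, denoted by hats. For $(v',\chi')\in\mathbb V$ we have $\int q\cdot v'=\int q\cdot(v'-z\chi')+\eps\int\na\chi\cdot\na\chi'$. So the transformed system is
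\[
\big(\widehat{\na v},\ \zeta^{1/2}\hat{\mathbf q}\big)=\mathcal P(\zeta)\big(-\hat F,\ \zeta^{1/2}\hat{\mathbf g}\big),\qquad\mathbf q=(v-z\chi,\lambda\na\chi),\quad\mathbf g=\big(q(0)-c^*g,\ \lambda\na\chi(0)\big).
\]
A function that is constant in time has $\cY$ norm at most $\tau^{-1/2}$ times its $X$ norm. It is therefore enough to prove the following claim for each of the four blocks of $\mathcal P$.

\emph{Let $K(\zeta)$ be holomorphic in $\Sigma$, with norm $\les|\zeta|^s$ on $L^2$ and on $X$, where $|s|\le\frac12$. Let $\vartheta$ and $\vartheta-s$ lie in $(0,1)$, and let $\varpi=w$ or $\sqrt t\,w$. If $\hat U=K\hat H$, then $\norm U_{\vartheta-s,t^{-s}\varpi;X}\les\norm H_{\vartheta,\varpi;X}$.}

Let $\Psi(\zeta)=(1+5\zeta+10\zeta^2)(1+\zeta)^{-5}$ and $\Theta(\zeta)=-\zeta\Psi'(\zeta)=30\zeta^3(1+\zeta)^{-6}$, and put
\[
k_r(t)=\frac1{2\pi\mathrm i}\int_{\pa\Sigma}e^{\zeta t}K(\zeta)\Theta(r\zeta)\,d\zeta,\qquad t\ge0,\ r>0 .
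\]
We extend $k_r$ and $H$ by zero to $t<0$. Then $k_r$ is $C^1$, and for $j=0,1$
\[
\int_0^\infty k_r^{(j)}\,dt=0,\qquad\norm{k_r^{(j)}(t)}_{X\to X}\les r^{-1-j-s}(1+t/r)^{-3}.
\]
The function $\Psi$ is the Laplace transform of a bounded integrable function with integral one. Hence $U=\int_0^\infty k_r*H\,\frac{dr}r$. These integrals converge in $L^2$, and $X$ norms are estimated under the integral sign. For $t\le T$ they involve only the values of $H$ on $(0,T]$. If $\norm H_{\vartheta,\varpi;X}=1$, then
\begin{equation}\label{pieces}
\norm{\pa_t^j(k_r*H)(t)}_X\les r^{-j-s}\varpi(t)\min\{(r/t)^\vartheta,\ t/r\},\qquad j=0,1 .
\end{equation}
For $r\ge t$ this follows from $\int_0^t\varpi\les t\varpi(t)$. For $r\le t$ we replace $H(t-y)$ in the convolution by $H(t-y)-H(t)$, and use the H\"older bound for $y\le t/2$ and the decay of the kernel for $y>t/2$.

Integrating \eqref{pieces} with $j=0$ gives $\norm{U(t)}_X\les t^{-s}\varpi(t)$. For $y\le t/2$ we use $j=0$ when $r\le y$ and $j=1$ when $r>y$. This gives $\norm{U(t)-U(t-y)}_X\les t^{-s}\varpi(t)(y/t)^{\vartheta-s}$ and proves the claim.
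\end{proof}

\subsubsection{Comparison with an approximate solution}
We call $(\tilde c,\tilde m,\tilde\psi)$ an approximate solution with errors $\tilde F\in\cX$, $\tilde g\in\cY$ if $(\tilde m,\tilde\psi)(t)\in\mathbb V$ for $0<t\le T$ and
\begin{equation}\label{approx}
\pa_t\tilde c=\na\cdot(D\tilde c\na\tilde m-\tilde F),\qquad\tilde m=\log(\tilde c/c^*)+z\tilde\psi+\tilde g,\qquad-\eps\Delta\tilde\psi=z\cdot(\tilde c-c^*).
\end{equation}
We then write $q=c-\tilde c$, $v=m-\tilde m$ and $\chi=\psi-\tilde\psi$.

\begin{proposition}\label{compare}
There is $\kappa_0>0$ such that, if $\norm f_{\theta,1;L^\infty}\le\kappa_0$ and
\[
|(t\pa_t)^j(\tilde c-c^*)|+\sqrt t\,|(t\pa_t)^j\na\tilde m|\le\kappa_0\quad\text{in }\Omega\times(0,T],\qquad j=0,1,
\]
then
\[
\norm{\na v}_\cX+\norm{(q,\lambda\na\chi)}_\cY\les\norm{\tilde F}_\cX+\norm{\tilde g}_\cY+\norm u_\cX+\tau^{-1/2}\limsup_{t\to0}\norm{(q,\lambda\na\chi)(t)}_X .
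\]
\end{proposition}

\begin{proof}
The differences satisfy \eqref{lin} with
\[
F=Df\na v+Dq\na\tilde m+\tilde F-uc,\qquad g=\Gamma(\tilde c,q)+\tilde g,\qquad\Gamma(\tilde c,q)=q/c^*-\log(1+q/\tilde c).
\]
By the product rule for H\"older norms,
\[
\norm F_\cX\les\kappa_0\big(\norm{\na v}_\cX+\norm q_\cY\big)+\norm{\tilde F}_\cX+\norm u_\cX .
\]
On the convex set where $\tilde c$ and $\tilde c+q$ are within $\kappa_0$ of $c^*$, we have $\Gamma(\tilde c,0)=0$, $|\pa_q\Gamma|\les\kappa_0$ and $|\pa_{\tilde c}\Gamma|\les|q|$. Hence $\norm g_\cY\les\kappa_0\norm q_\cY+\norm{\tilde g}_\cY$. We apply Lemma \ref{linear} and absorb the terms that carry $\kappa_0$.

To be sure that the absorbed terms are finite, we do this first on $[t_0,T]$, $0<t_0\le\tau$, with time counted from $t_0$. There $q$ and $\na v$ are Lipschitz in time with values in $L^\infty$. The shift increases the norms in the hypotheses, and those of $\tilde F,\tilde g,u$, by at most a fixed factor. Then we let $t_0\to0$.
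\end{proof}

\subsubsection{Construction of the approximate solution}
Let $A(r)=\delta\eps^\beta r^\alpha$ be the amplitude of the data at scale $r$. The relation between $\alpha$ and $\beta$ enters through the inequality
\begin{equation}\label{amp}
A(r)\le\delta\max(r,\ell)^{\frac12+\sigma}.
\end{equation}

\begin{proposition}\label{parametrix}
Let $\tau=\ell^{2+2\sigma}=\lambda^{1+\sigma}$. There is an approximate solution on $(0,2]$ such that
\begin{gather}
|(t\pa_t)^j(\tilde c-c(0))|+\sqrt t\,|(t\pa_t)^j\na\tilde m|\les A(\sqrt t),\qquad j=0,1,\label{p1}\\
|\tilde m|+|t\pa_t\tilde m|+\lambda|\na\tilde\psi|\les\delta,\qquad\norm{\tilde F}_\cX+\norm{\tilde g}_\cY\les\delta .\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
We evolve each dyadic piece of the data with coefficients frozen at its own scale, in the manner of paradifferential calculus \cite{Bony}. Extend $b=m(0)$ to $\mathbb R^3$ with comparable $C^\alpha$ norm. Let $b=\sum_{k\ge0}b_k$ be its Littlewood-Paley decomposition and $r_k=2^{-k}$, so that $|\na^lb_k|\les A(r_k)r_k^{-l}$.

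\emph{Step 1: the frozen problem.} Let $k\ge1$, and let $p$ range over a fixed compact subset of $(0,\infty)^N$. Define $n_k,I_k,\varphi_k$ on $\mathbb R^3$ by
\[
\pa_tn_k=D\Delta n_k-\eps^{-1}z\,(Dzp\cdot n_k),\quad n_k(0)=b_k,\qquad I_k=Dp\int_0^tn_k\,ds,\qquad\varphi_k=-\eps^{-1}z\cdot I_k .
\]
Integration in time gives
\begin{equation}\label{frozen}
n_k-b_k-z\varphi_k=\Delta I_k/p .
\end{equation}
We claim that, for $j=0,1$ and all $l,\gamma$,
\begin{equation}\label{symbol}
\begin{aligned}
|(t\pa_t)^j\pa_p^\gamma\na^ln_k|&\les A(r_k)r_k^{-l}e^{-\kappa t/r_k^2},\\
|(t\pa_t)^j\pa_p^\gamma\na^lI_k|&\les A(r_k)r_k^{2-l}\min(1,t/r_k^2),\qquad|\varphi_k|\les A(r_k).
\end{aligned}
\end{equation}
The second line follows from the first and \eqref{frozen}. For the first we rescale to $r_k=1$, which makes $\eps$ an arbitrary positive number. The symbol of the equation is $\mathcal L=|\xi|^2D+\eps^{-1}z\otimes Dzp$. With the diagonal matrix $\mathcal R=(\zeta+|\xi|^2D)^{-1}$,
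\[
(\zeta+\mathcal L)^{-1}=\mathcal R-\frac{\mathcal Rz\otimes\mathcal RDzp}{\eps+\sum_iD_iz_i^2p_i(\zeta+D_i|\xi|^2)^{-1}} .
\]
Let $\frac14\le|\xi|\le4$ and $\zeta+2\kappa\in\Sigma$. The terms of the denominator lie in a common sector of opening at most $3\pi/4$, so its modulus is at least a multiple of $(1+|\zeta|)^{-1}$. Its derivatives in $(p,\xi)$ are $O((1+|\zeta|)^{-1})$. Hence the resolvent and all its derivatives in $(p,\xi)$ are $O((1+|\zeta|)^{-1})$, uniformly in $\eps$. By the contour formula, the derivatives in $(p,\xi)$ of $(t\pa_t)^je^{-t\mathcal L}$ are $O(e^{-\kappa t})$. After localization in $\xi$ the corresponding convolution kernels are $O(e^{-\kappa t})$ in $L^1$, and \eqref{symbol} follows.

\emph{Step 2: coefficients and cutoffs.} For $a\in\mathbb R^N$ let $\mathcal N(a)=\bar c\,e^{a-z\phi(a)}$, where the smooth scalar function $\phi$ is determined by $z\cdot\mathcal N(a)=0$. Given $x_0\in\Omega$, put $y=\Phi(0)-\bar\Phi-\phi(b(x_0))$. This function is bounded by Lemma \ref{static}, and $c(0)=\mathcal N(b(x_0))e^{b-b(x_0)-zy}$. So \eqref{poisson} gives $|-\eps\Delta y+Vy|\les|b-b(x_0)|$ with $V\asymp1$, and \eqref{barrier} applies with $h=CA(\lambda)$. Therefore
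\[
|c(0)-\mathcal N(b)|\les A(\lambda)+e^{-\kappa d/\lambda}.
\]
Let $p_k=\mathcal N(b_0+\dots+b_k)$. Choose $\eta_k\in C_c^\infty(\Omega)$ with $\eta_k=1$ where $d\ge r_k$ and $|\na^l\eta_k|\les r_k^{-l}$. With $s_k=\max(r_k,\lambda)$ we obtain
\begin{equation}\label{ek}
|1-\eta_k|+|c(0)-p_k|+\sum_{l=1}^2r_k^l\big(|\na^l\eta_k|+|\na^lp_k|\big)\les e_k:=A(s_k)+e^{-\kappa d/s_k}.
\end{equation}
By \eqref{X1} and \eqref{amp}, $\norm{e_k}_X\les\max(r_k,\ell)^{1/2}$.

\emph{Step 3: definition.} From now on $n_k,I_k,\varphi_k$ are evaluated at $p=p_k(x)$, and sums run over $k\ge1$. Put
\begin{gather*}
J=\sum\eta_kI_k,\qquad\tilde c=c(0)+\Delta J,\qquad\tilde\psi=\psi(0)+\sum\eta_k\varphi_k=\psi(0)-\eps^{-1}z\cdot J,\\
\tilde m=b_0+\sum\tilde m_k-\Xi,\qquad\tilde m_k=\eta_kn_k+(1-\eta_k)e^{-t/r_k^2}b_k .
\end{gather*}
Here $\Xi_i=0$ if $S_i=\emptyset$. Otherwise
\[
\Xi_i=\big(1-t^{-1/2}\operatorname{dist}(x,S_i)\big)_+^2\,\Big(b_0+\sum e^{-t/r_k^2}b_k\Big)_i,
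\]
which ensures $\tilde m_i=0$ on $S_i$. The Poisson equation in \eqref{approx} holds exactly, and $\tilde\psi_{|\pa\Omega}=0$. Because $0<\alpha<1$,
\[
\sum A(r_k)\min(1,t/r_k^2)+\sqrt t\sum A(r_k)r_k^{-1}e^{-\kappa t/r_k^2}\les A(\sqrt t),\qquad\sum A(r_k)\les\delta .
\]
Since $b_i=0$ on $S_i$, it follows that $(t\pa_t)^j\Xi$ and $\sqrt t\,(t\pa_t)^j\na\Xi$ are $O(A(\sqrt t))$. They are supported in $\{d\le\sqrt t\}$. These sums and \eqref{symbol} give \eqref{p1} and $|\tilde m|+|t\pa_t\tilde m|+|\tilde\psi|\les\delta$. The bound on $\lambda\na\tilde\psi$ follows from \eqref{grad}.

\emph{Step 4: the errors.} Each term of $J$ has compact support, so $\pa_t\tilde c=\na\cdot\na\pa_tJ$ with no boundary flux. Using $b=\log(c(0)/c^*)+z\psi(0)$, we find that \eqref{approx} holds with
\begin{align*}
\tilde F&=\sum D\big[c(0)\na\tilde m_k-\na(\eta_kp_kn_k)\big]+D\,\Delta J\,\na\tilde m+Dc(0)\na(b_0-\Xi),\\
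\tilde g&=\sum\Big[\eta_k(n_k-b_k-z\varphi_k)-\frac{\Delta(\eta_kI_k)}{c(0)}-(1-\eta_k)(1-e^{-t/r_k^2})b_k\Big]\\
&\qquad+\frac{\Delta J}{c(0)}-\log\Big(1+\frac{\Delta J}{c(0)}\Big)-\Xi .
\end{align*}
We expand the square brackets, using \eqref{frozen} in the second one. The leading terms cancel, and each remaining term contains one of the factors on the left of \eqref{ek}. By \eqref{symbol}, the two brackets are bounded by constant multiples of $A(r_k)r_k^{-1}e^{-\kappa t/r_k^2}e_k$ and $A(r_k)\min(1,t/r_k^2)e_k$, respectively. The same bounds hold after applying $t\pa_t$. Hence, for $j=0,1$,
\begin{multline*}
\sqrt t\,\norm{(t\pa_t)^j\tilde F}_X+\norm{(t\pa_t)^j\tilde g}_X\\
\les\sum A(r_k)\norm{e_k}_X\min\Big(1,\frac{\sqrt t}{r_k}\Big)+A(\sqrt t)\big(A(\sqrt t)+t^{1/4}\big)+\delta\sqrt t .
\end{multline*}
By \eqref{amp}, the terms with $r_k\ge\ell$ add up to at most $C\delta\sqrt t\sum r_k^\sigma$. Those with $r_k<\ell$ add up to at most $CA(\ell)\ell^{1/2}\le C\delta\sqrt\tau$. The middle term is $\les\delta\max(\sqrt t,\ell)^{1+\sigma}$. The right side is thus $\les\delta(\sqrt t+\sqrt\tau)=\delta\sqrt t\,w(t)$, which completes \eqref{p2}.
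\end{proof}

\subsubsection{Uniform $L^\infty$ bounds}
For $T$ in the interval of existence, let
\[
\Lambda(T)=\sup_{0<t\le T}\Big(\norm{f(t)}_\infty+\sup_{0<t-s\le\frac12\min(t,1)}\Big(\frac{\min(t,1)}{t-s}\Big)^\theta\norm{f(t)-f(s)}_\infty\Big).
\]
By Lemma \ref{static}, $\norm{f(0)}_\infty+\lambda\norm{\na\psi(0)}_\infty\les\delta$ and $E_K\les\delta^2$. By continuity, Lemma \ref{debye} applies with $h=C\delta$ on some initial interval, and there $\Lambda\les\delta$. The function $\Lambda$ is continuous, since the solution is smooth for $t>0$.

Suppose that $\Lambda(T)\le\kappa_1$. The constant $\kappa_1$ is chosen so that $\frac12c^*\le c\le2c^*$, and so that the hypothesis of Proposition \ref{compare} on $f$ holds on all subintervals of $(0,T]$ of length at most $2$. We shall prove that then $\Lambda(T)\les\delta$ and \eqref{decay} holds on $[0,T]$. For small $\delta_0$, the theorem follows by continuity and the continuation criterion.

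Lemma \ref{fluid} gives the bound on $\na u$ in \eqref{decay}. Together with \eqref{X1} it gives
\begin{equation}\label{uX}
\norm{u(t)}_X\les\delta e^{-\omega t},\qquad\norm{u(t)-u(s)}_X\les\delta e^{-\omega s}(t-s)^\theta .
\end{equation}
We compare the solution with the one from Proposition \ref{parametrix}. As $t\to0$, $q$ is bounded and tends to zero in $L^2$, so $(q,\lambda\na\chi)\to0$ in $L^6\subset X$. Hence
\begin{equation}\label{key}
\norm{\na v}_\cX+\norm{(q,\lambda\na\chi)}_\cY\les\delta\qquad\text{on }(0,\min(T,2)].
\end{equation}
We distinguish three ranges of $t\le T$. In each of them $s$ is as in the definition of $\Lambda$.

\emph{The range $t\le2\tau$.} Here we use the bound on $q$ and $\chi$. By \eqref{key}, \eqref{X1} and \eqref{param},
\[
[q]_\lambda+[\lambda\na\chi]_\lambda\les\delta\sqrt\tau\,\lambda^{-\frac12-2\theta}\le\delta\lambda^{\sigma/4}.
\]
By \eqref{p1} and \eqref{amp}, $|\tilde c-c(0)|\les\delta\lambda^{\sigma/4}$ as well. In view of \eqref{p2}, Lemma \ref{debye} applies with $h=C\delta$. This gives \eqref{decay}. It also gives the required bound on $f(t)-f(s)$ if $t\le2\eps$.

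If $t>2\eps$, the function $f(t)-f(s)$ satisfies $[f(t)-f(s)]_\lambda\les\delta\lambda^{\sigma/4}$ and has modulus of continuity $C\delta(|x-y|/\lambda)^{2\theta_0}$. Averaging it over balls of radius $\lambda^{1+\sigma/8}$ shows that it is $O(\delta\eps^{\sigma\theta_0/8})$. Using Lemma \ref{debye} again and the choice of $\theta$, we obtain
\[
\norm{f(t)-f(s)}_\infty\les\delta\min\Big(\eps^{\sigma/8},\frac{t-s}\eps\Big)^{\theta_0}\le\delta\,\eps^{\sigma(\theta_0-\theta)/8}\Big(\frac{t-s}\eps\Big)^\theta=\delta(t-s)^\theta .
\]

\emph{The range $\tau\le t\le2$.} Here $w(t)\le2$, and we use the bound on $\na v$. From \eqref{key}, \eqref{X2} and \eqref{p2},
\[
\osc m(t)\les\delta,\qquad\osc\big(m(t)-m(s)\big)\les\delta\big((t-s)/t\big)^\theta .
\]
By \eqref{M} and the boundary conditions, Lemma \ref{static}(iii) applies to the pairs $(c(t),c^*)$ and $(c(t),c(s))$. We obtain $\norm{m(t)}_\infty\les\delta$, and part (ii) gives the required bounds on $f$ and $\lambda\na\psi$.

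\emph{The range $t\ge2$.} We apply Proposition \ref{compare} on $(t-1,t]$, with $\tau=1$ and with the exact solution $(c^*,0,0)$ as approximate solution. By \eqref{uX}, \eqref{X2} and Lemma \ref{static},
\[
\norm{m(t)}_\infty+\frac{\norm{f(t)-f(s)}_\infty}{(t-s)^\theta}\les\delta e^{-\omega t}+\norm{(f,\lambda\na\psi)(t-1)}_6 .
\]
We interpolate the last norm between $L^2$ and $L^\infty$. By Lemmas \ref{fluid} and \ref{static}, it is $\les(\delta e^{-\omega t})^{1/3}\norm{m(t-1)}_\infty^{2/3}$. So the left side is at most $C\delta e^{-\omega t}+\frac12e^{-\omega}\norm{m(t-1)}_\infty$. Starting from the interval $[1,2]$, induction shows that it is $\les\delta e^{-\omega t}$. Lemma \ref{static}(ii) now gives \eqref{decay} and $\Lambda(T)\les\delta$. This proves the theorem for $\alpha>0$.

\subsubsection{The case $\alpha=0$}\label{azero}
We may assume $\frac18<\beta\le1$. Under \eqref{S}, the heat semigroups in \eqref{feq} satisfy
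\[
\norm{e^{tD\Delta}f}_{C^\gamma}\les t^{-\gamma/2}\norm f_\infty,\qquad\norm{e^{tD\Delta}\na\cdot G}_{C^\gamma}\les t^{-3/4-\gamma/2}\norm G_6,\qquad\gamma\in\{0,\tfrac14\},\ t\le1 .
\]
As long as $\frac12c^*\le c\le2c^*$, Lemma \ref{fluid} and $\norm{\na\psi}_\infty\les\eps^{-1}\norm f_\infty$ give $\norm G_6\les\eps^{-1}\norm f_\infty+\delta$. Duhamel's formula then shows that the solution exists up to $t_0=\kappa\eps^8$, with $\norm f_\infty\les\delta\eps^\beta$ on $[0,t_0]$ and $\norm{f(t_0)}_{C^{1/4}}\les\delta\eps^{-1}$.

By \eqref{np} and \eqref{energy}, $\pa_tf$ is $O(\delta)$ in $L^2(0,t_0;H^{-1})$. Thus $\psi(t)-\psi(0)$ is $O(\delta\eps^{-1}t^{1/2})$ in $H^1$ and $O(\delta\eps^{-1})$ in $H^2$. By Agmon's inequality it is $O(\delta\eps)$ in $L^\infty$. Hence \eqref{decay} holds on $[0,t_0]$, and
\[
\norm{m(t_0)}_\infty\les\delta\eps^\beta,\qquad\norm{m(t_0)}_{C^{1/4}}\les\delta\eps^{-1}.
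\]
By interpolation, $\norm{m(t_0)}_{C^{\alpha'}}\les\delta\eps^{1/8}$ for some $\alpha'>0$ depending only on $\beta$. We restart at $t_0$ and apply the case already proved, with exponents $(\alpha',\frac18)$. This completes the proof of Theorem \ref{main}.\qed

\section{Instability Above the Threshold (Blocking)}

In this section we assume that
\begin{equation}\label{indep}
\text{the vectors }(z_i),\ (D_iz_i),\ (D_iz_i^2)\in\mathbb R^N\text{ are linearly independent.}
\end{equation}
This holds for generic parameters when $N\ge3$. For valences $(1,1,-1)$ it says only that $D_1\ne D_2$.

\begin{theorem}\label{sharp}
Consider blocking boundary conditions and assume \eqref{indep}. Let $\delta>0$ and $L>1$. There is $K$ such that, for all sufficiently small $\eps$, there are smooth positive data with \eqref{M}, $u_0=0$ and
\[
\norm{\mu(0)-\mu^*}_{C^{1/2}}\le\delta,\qquad\norm{\mu(0)-\mu^*}_{C^\alpha}\le K\eps^{(1-2\alpha)/8}\quad(0\le\alpha\le\tfrac12),
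\]
whose strong solution violates $L^{-1}c^*\le c\le Lc^*$ at some time $t\le\sqrt\eps$. In particular, the conclusion of Theorem \ref{main} is false if $\alpha+4\beta<\frac12$, and also if $(\alpha,\beta)=(\frac12,0)$.
\end{theorem}

\subsection{Proof of Theorem \ref{sharp}}
We show that oscillations in the interior drive more charge to the boundary than a layer with bounded concentrations can hold.

\subsubsection{The data}
For $\xi\in\mathbb C^N$ let
\[
\varphi(\xi)=-\frac{Dz\cdot\xi}{Dz^2\cdot\bar c},\qquad B\xi=D\big(\xi+z\bar c\,\varphi(\xi)\big),
\]
so that $z\cdot B\xi=0$. By \eqref{indep} there is $\xi_0$ with $z\cdot\xi_0=0$, $\varphi(\xi_0)=1$ and $Dz^2\cdot\xi_0=\mathrm i$. Put $\xi(s)=e^{-sB}\xi_0$. Then $z\cdot\xi(s)=0$, and for some $s_0\in(0,1]$
\begin{equation}\label{area}
\operatorname{Re}\big(\mathrm i\,\varphi(\xi(s))\,\overline{Dz^2\cdot\xi(s)}\big)\ge\tfrac12,\qquad0\le s\le s_0 .
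\end{equation}
Fix a real $\eta\in C_c^\infty(\Omega)$ with $\norm\eta_2=1$. Let $h>0$ and $n\in\mathbb N$ be parameters, to be chosen independently of $\eps$. Constants in $O(\cdot)$ may depend on $h,n,L$, whereas $C_L$ denotes constants independent of $h$ and $n$. For $0\le t\le T=s_0\ell^2$ and $r_j=2^j\ell$, define
\begin{gather*}
Q^j=h\,r_j^{1/2}\eta(x)\operatorname{Re}\big(e^{\mathrm ix_1/r_j}\xi(t/r_j^2)\big),\qquad Q=\sum_{j=1}^nQ^j,\qquad J=\sum_{j=1}^nr_j^2Q^j+\eps\varphi(Q)\frac z{|z|^2},\\
\tilde c=c^*-\Delta J,\qquad\tilde\psi=\varphi(Q),\qquad\tilde m=\log(\tilde c/c^*)+z\tilde\psi .
\end{gather*}
Then $-\eps\Delta\tilde\psi=z\cdot(\tilde c-c^*)$. On the support of $\eta$, the difference $c^*-\bar c$ and its gradient are exponentially small. Therefore
\begin{equation}\label{expand}
\tilde c=c^*+Q+O(\ell),\qquad\tilde m=Q/\bar c+z\varphi(Q)+O(\ell),
\end{equation}
and both remainders have gradients $O(1)$. Moreover $Q=O(\ell^{1/2})$, $\na\tilde m=O(\ell^{-1/2})$ and $\pa_t\tilde c=O(\ell^{-3/2})$. Since $r_j^2\pa_tQ^j=-BQ^j$, both $-\na\pa_tJ$ and $D\tilde c\na\tilde m$ equal $\na BQ+O(1)$. Thus \eqref{approx} holds with $\tilde F=O(1)$ and $\tilde g=0$.

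We take $c(0)=\tilde c(0)$ and $u_0=0$. Condition \eqref{M} holds because $J$ has compact support. The lacunary sum $Q(0)$ is bounded in $C^{1/2}$ by $Ch$, with $C$ independent of $n$, once $r_n\le1$. By \eqref{expand}, $\norm{m(0)}_{C^{1/2}}\le Ch+O(\ell^{1/2})$ and $\norm{m(0)}_{C^\alpha}=O(\ell^{1/2-\alpha})$. We fix $h$ so that $Ch\le\delta/2$. The data then have the stated size.

\subsubsection{Relative entropy}
Suppose that $L^{-1}c^*\le c\le Lc^*$ for all $t\le T$ in the interval of existence. Since $E_K=O(\ell)$, Lemma \ref{fluid} shows that the solution exists on $[0,T]$. By \eqref{energy},
\begin{equation}\label{small}
\sup_{t\le T}\norm u_2^2+\int_0^T\norm{\na m}_2^2\,dt=O(\ell).
\end{equation}
Let $q,v,\chi$ be the differences, as before, and let $\mathcal H=\sum_i\int_\Omega(c_i\log(c_i/\tilde c_i)-q_i)+\frac\eps2\norm{\na\chi}_2^2$. Then
\[
\frac{d\mathcal H}{dt}=\int_\Omega\pa_tq\cdot v-\int_\Omega\pa_t\tilde c\cdot\Big(\frac q{\tilde c}-\log\frac c{\tilde c}\Big),\qquad\pa_tq=\na\cdot(Dc\na v+Dq\na\tilde m+\tilde F-uc).
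\]
It follows that $\mathcal H'+C_L^{-1}\norm{\na v}_2^2\le O(\ell^{-3/2})\mathcal H+O(1)$. As $\mathcal H(0)=0$ and $T\le\ell^2$, we get $\mathcal H+\int_0^T\norm{\na v}_2^2=O(\ell^2)$. We combine this with \eqref{expand} and with $\norm{c^*-\bar c}_2\les\lambda^{1/2}=\ell$:
\begin{equation}\label{close}
\sup_{t\le T}\norm{c-\bar c-Q}_2^2+\int_0^T\norm{\na(m-Q/\bar c-z\varphi(Q))}_2^2\,dt=O(\ell^2).
\end{equation}

\subsubsection{The dipole moment}
Let $P(t)=\int_\Omega x_1\,z\cdot f$. Then $P(0)=0$, because $\psi(0)$ has compact support. By the blocking conditions,
\[
-P'=\int_{\pa\Omega}(Dz\bar c\cdot m)\,\mathbf n_1+\int_\Omega Dz(c-\bar c)\cdot\pa_1m-\int_\Omega\rho u_1 ,
\]
where $\mathbf n$ is the outer normal. On $\pa\Omega$ we have $m=\log(c/c^*)$, so the first term is bounded by $C_L$. We integrate in time. By \eqref{small} the last term contributes $O(\ell^{5/2})$. By \eqref{small} and \eqref{close}, we commit an error of the same order if we replace the second term by
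\[
\int_\Omega DzQ\cdot\pa_1\big(Q/\bar c+z\varphi(Q)\big)=\int_\Omega(Dz^2\cdot Q)\,\pa_1\varphi(Q)\ge\frac{nh^2}4+O(\ell).
\]
In the last step the nonoscillating terms are bounded below by \eqref{area}, and the oscillating ones are integrated by parts. Thus
\begin{equation}\label{lower}
-P(t)\ge t\big(nh^2/4-C_L\big)+O(\ell^{5/2}),\qquad t\le T .
\end{equation}

By \eqref{small} there is $t\in[T/2,T]$ with $\norm{\na m(t)}_2=O(\ell^{-1/2})$. Take $\phi\in C_c^\infty(\Omega)$ equal to $x_1$ where $d\ge\lambda$, with $|\na^l\phi|\les\lambda^{-l}$ for $l=0,1,2$. Then $\norm{\na\phi}_2\les\lambda^{-1/2}$ and $\norm{\Delta\phi}_1\les\lambda^{-1}$. Choose $i$ with $z_i\ne0$. From $z_i\psi=m_i-\log(c_i/c_i^*)$ and the Poisson equation,
\[
P(t)=\int_\Omega(x_1-\phi)\,z\cdot f+\frac\eps{z_i}\int_\Omega\Big(\na m_i\cdot\na\phi+\log\frac{c_i}{c_i^*}\,\Delta\phi\Big).
\]
Hence $|P(t)|\le C_L\ell^2+O(\ell^{5/2})$. If we first choose $n$ large and then $\eps$ small, this contradicts \eqref{lower}.\qed

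\section{Global Existence for Small Energy (Uniform Selective)}

We now drop \eqref{S} and \eqref{M}. The following condition is modeled on Leray's criterion for the Navier-Stokes equations \cite{Leray}.

\begin{theorem}\label{product}
Let the portions $S_i$ be arbitrary. There is $\delta_1>0$, independent of $\eps\in(0,1]$, with the following property. If $0\le c(0)\in L^2$, $u_0\in H_0^1$ is divergence free, and
\[
E_K\Big(\norm{\na u_0}_2^2+\eps^{-3}\big(E_K+\norm{c(0)-c^*}_2^2\big)\Big)\le\delta_1,
\]
then the strong solution is global, and $\norm{c(t)-c^*}_2^2\le e^{-t/\eps}\norm{c(0)-c^*}_2^2+CE_K$.
\end{theorem}

Up to the values of the constants this contains both existence theorems of \cite{CIL}, with the powers $\eps^2$, $\eps^3$ and $\eps^{9/2}$ replaced by $\eps^{3/2}$. It also allows $\norm{c(0)-c^*}_2$ and $\norm{\na u_0}_2$ to be arbitrarily large.

\subsection{Proof of Theorem \ref{product}}
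Let $y=\norm f_2^2$. We work on an interval on which $E_K(\norm{\na u}_2^2+\eps^{-3}y)\le\kappa_2$, with $\kappa_2$ a small constant. Interpolating $L^3$ between $L^2$ and $L^6$, and using \eqref{energy} and $\norm{\na\psi}_6\les\eps^{-1}y^{1/2}$, we get $\norm{\na\psi}_3^4+\norm u_3^4\les\kappa_2$. We test \eqref{feq} with $f$. By Lemma \ref{layer},
\[
y'+\kappa\norm f_{H^1}^2\les\norm{\na\psi}_3^2\norm f_6^2+\eps^{-1}(y+E_K).
\]
The first term on the right is absorbed. The entropy density is bounded below by $\kappa\min(|f|^2,|f|)$. Splitting $\Omega$ according to whether $|f|\le1$, we obtain $y\les E_K+E_K^{4/5}\norm f_{H^1}^{6/5}$. We may assume $\delta_1\le1$, so that $\eps^{-5/2}E_K^2\le\eps^{-1}E_K$. Young's inequality then gives
\begin{equation}\label{yineq}
y'+\kappa\norm f_{H^1}^2+\eps^{-1}y\le C\eps^{-1}E_K ,
\end{equation}
and the stated bound on $y$ follows.

Up to a gradient, $\rho\na\Phi$ equals $(z\cdot f)\na\Phi+(z\cdot c^*)\na\psi$. Since $\norm u_3$ is small,
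\[
\frac d{dt}\norm{\na u}_2^2+\kappa\norm{\na u}_2^2\les\norm f_{H^1}^2+\eps^{-1}(y+E_K).
\]
Adding a large multiple of \eqref{yineq}, we find $\norm{\na u}_2^2\les\norm{\na u_0}_2^2+y(0)+\eps^{-1}E_K$. Thus $E_K(\norm{\na u}_2^2+\eps^{-3}y)\les\delta_1$. For small $\delta_1$ this improves the initial assumption. The bounds therefore persist, and the solution is global.\qed

\section{Conclusion}

With blocking walls, or with walls that are selective on whole components, Boltzmann states are exponentially stable uniformly in the Debye length, for any number of species and any valences and diffusivities. For blocking walls and mixtures satisfying \eqref{indep}, the threshold exponent in $C^\alpha$ is exactly $\max\{0,(1-2\alpha)/8\}$, and a threshold independent of $\eps$ exists if and only if $\alpha>\frac12$.

Several questions are not settled here. We do not treat the borderline $\alpha+4\beta=\frac12$ with $\alpha<\frac12$ and a small constant. We do not determine the optimal threshold for selective walls or when \eqref{indep} fails, as it does for binary electrolytes. Finally, Theorem \ref{sharp} shows that solutions leave the neighborhood of equilibrium, not that they become singular, and we make no claim about global regularity for arbitrary large data.

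\begin{thebibliography}{99}

\bibitem{Abdo} E. Abdo, \emph{Generalized logarithmic Sobolev inequalities on bounded domains and exponential decay to Boltzmann states for Nernst-Planck-Navier-Stokes systems}, arXiv:2610.24756.

\bibitem{BTA} M. Z. Bazant, K. Thornton, A. Ajdari, \emph{Diffuse-charge dynamics in electrochemical systems}, Phys. Rev. E 70 (2004), 021506.

\bibitem{BHN} P. Biler, W. Hebisch, T. Nadzieja, \emph{The Debye system: existence and large time behavior of solutions}, Nonlinear Anal. 23 (1994), 1189--1209.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{BFS} D. Bothe, A. Fischer, J. Saal, \emph{Global well-posedness and stability of electrokinetic flows}, SIAM J. Math. Anal. 46 (2014), 1263--1316.

\bibitem{CKV} M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Rational Mech. Anal. 96 (1986), 81--96.

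\bibitem{CI} P. Constantin, M. Ignatova, \emph{On the Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. 232 (2019), 1379--1428.

\bibitem{CIL} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems near equilibrium}, arXiv:2008.10440.

\bibitem{CILfar} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, Arch. Ration. Mech. Anal. 240 (2021), 1147--1168.

\bibitem{CILen} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Interior electroneutrality in Nernst-Planck-Navier-Stokes systems}, arXiv:2011.15057.

\bibitem{FS} A. Fischer, J. Saal, \emph{Global weak solutions in three space dimensions for electrokinetic flow processes}, J. Evol. Equ. 17 (2017), 309--333.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

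\bibitem{HL} C.-Y. Hsieh, T.-C. Lin, \emph{Exponential decay estimates for the stability of boundary layer solutions to Poisson-Nernst-Planck systems: one spatial dimension case}, arXiv:1506.08211.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Lee} F.-N. Lee, \emph{Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions}, arXiv:2106.01569.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{PW} J. Pan, L. Wang, \emph{Stability of electrokinetic Couette states in the Poisson-Nernst-Planck-Navier-Stokes system}, arXiv:2609.29339.

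\bibitem{TS} \emph{Two spectral scales of the charge-conserving Poisson-Boltzmann linearization at an electroneutral boundary-layer equilibrium: PNP stability and non-neutral perturbations}, arXiv:2612.39592.

\bibitem{Warren} P. B. Warren, \emph{Non-Faradaic electric currents in the Nernst-Planck equations and nonlocal diffusiophoresis of suspended colloids in crossed salt gradients}, Phys. Rev. Lett. 124 (2020), 248004.

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem{ZL} J. Zhao, Y. Li, \emph{Global existence of large solutions for the 3D incompressible Navier-Stokes-Poisson-Nernst-Planck equations}, arXiv:2308.14243.

\end{thebibliography}

\end{document}
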